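# A short proof that the Mohler–Nikiel dendroid is a projective Fraïssé limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charatonik, Kwiatkowska, Roe and Yang showed that two families of confluent maps between finite rooted trees are projective Fraïssé families. The first yields the Mohler–Nikiel universal dendroid, and the second a Kelley dendroid with dense endpoints. We give a short proof of both results, based on one lifting lemma for an explicit inverse sequence. The construction also shows that the second dendroid is universal for smooth dendroids, which answers a question of theirs.

## 1. Introduction

### The two families

Until Section 6, a *tree* is a finite rooted tree with at least two vertices. The distance from $v$ to the root is $\operatorname{ht}(v)$.

An *epimorphism* of graphs sends adjacent vertices to adjacent or equal vertices, and is onto on vertices and edges. Between rooted trees it must also preserve the root and the tree order. It is *light* if it collapses no edge. It is *confluent* if every component of the preimage of a connected set $Q$ maps onto $Q$. Confluence of $f$ is equivalent to:

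$(*)$ If $b$ is a neighbour of $f(x)$, then some path from $x$ stays in the fibre of $f(x)$ until its last step, which enters the fibre of $b$.

For one direction take $Q=\{f(x),b\}$. For the other, lift paths in $Q$ one edge at a time.

We use three kinds of *generators*.

- A *cover* is a root-preserving map $f$ that sends the children of each vertex $x$ onto the children of $f(x)$. By $(*)$, covers are exactly the light confluent epimorphisms of trees.
- A *splitting* $B\to A$ inserts a new vertex in an edge $ab$ of $A$ and sends it to $a$ or to $b$.
- A *leaf addition* $B\to A$ attaches a new leaf to a vertex $a$ of $A$ and sends it to $a$.

The family $\mathcal T_{CE}$ of *simple-confluent* maps consists of the compositions of covers and splittings. The family $\mathcal T_C$ of *simple\*-confluent* maps also allows leaf additions. These are Definitions 8.2 and 8.3 of [CKRY].

### Fraïssé limits and dendroids

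A category of finite graphs and epimorphisms is a *projective Fraïssé family* if it has two properties.

- *Joint projection:* any two objects are images of a common object.
- *Amalgamation:* for morphisms $f,g$ with the same target, there are morphisms $f_0,g_0$ with $ff_0=gg_0$.

An inverse sequence $\alpha_n^m\colon F_m\to F_n$ in the family is a *Fraïssé sequence* if:

- **(F1)** every object is the image of some $F_n$ under a morphism;
- **(F2)** for all morphisms $f\colon F_n\to A$ and $g\colon B\to A$, there are $m>n$ and a morphism $h\colon F_m\to B$ with $gh=f\alpha_n^m$.

The *projective Fraïssé limit* $\mathbb F$ is the inverse limit of any Fraïssé sequence. It is unique up to isomorphism [IS, Theorem 2.4; PS1, Theorem 3.1]. Two points of $\mathbb F$ form an edge if they are adjacent or equal in every coordinate. When this relation is transitive, the quotient space $|\mathbb F|$ is the *topological realization*.

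A *dendroid* is an arcwise connected continuum in which any two subcontinua have connected intersection. It is *smooth* if, for some point $r$, the relation $x\in[r,y]$ is closed. An *endpoint* is an end of every arc containing it. A *ramification point* is a common end of three otherwise disjoint arcs.

A continuum is *Kelley* if for each $\varepsilon>0$ there is $\delta>0$ with the following property: whenever $p$ lies in a subcontinuum $K$ and $q$ is $\delta$-close to $p$, some subcontinuum containing $q$ is $\varepsilon$-close to $K$ in the Hausdorff metric.

Let $d_1,d_2,\dots$ be a dense sequence in $[0,1)$ that contains $0$ and takes each of its values infinitely often. Start with $Y_0=[0,1]$. Form $Y_i$ from two copies of $Y_{i-1}$ by gluing corresponding points lying over $[0,d_i]$. The inverse limit under the natural maps $Y_i\to Y_{i-1}$ is a *Mohler–Nikiel dendroid*. It contains a copy of every smooth dendroid [MN].

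### The result

**Theorem.**

1. $\mathcal T_{CE}$ and $\mathcal T_C$ are projective Fraïssé families. Their limits $\mathbb T_{CE}$ and $\mathbb T_C$ have transitive edge relations.
2. $|\mathbb T_{CE}|$ is homeomorphic to every Mohler–Nikiel dendroid.
3. $|\mathbb T_C|$ is a smooth Kelley dendroid. Its endpoints are dense, and all its other points are ramification points.
4. $|\mathbb T_C|$ contains a copy of every smooth dendroid.

**Previous work.** Projective Fraïssé limits were introduced by Irwin and Solecki [IS]. Rooted trees with all order-preserving epimorphisms give the Lelek fan [BK]. Confluent maps of trees were taken up in [CR]. Parts 1–3 are the main results of [CKRY]; see Theorems 1.3(2,3) and 1.4 there, and the fuller statements in Theorems 8.30, 9.1 and 10.1.

The proof in [CKRY] is the only earlier one I know. It first proves amalgamation for each pair of types of maps. It then characterizes the morphisms intrinsically through "special vertices", and uses this to verify a Fraïssé sequence by adjusting heights and colouring branches. A doubly indexed inverse system identifies the realization. Part 3 rests on a theory of arcs, end vertices and ramification vertices in topological graphs.

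**What is new.** The proof below uses none of these steps. We lift only maps of a simple normal form, through one generator at a time, and the lift is again in normal form (Lemma 1). This gives joint projection, amalgamation and a Fraïssé sequence together, for both families. A one-line metric estimate then identifies the realization with an inverse limit of ordinary topological trees, where its properties can be checked directly. Part 4 appears to be new and answers [CKRY, Question 11.1].

For $\mathcal T_{CE}$, our sequence is that of [CKRY, §10] with different multiplicities. The observation that covers commute with subdivisions also appears in [CKRY]. Deducing amalgamation from a dominating sequence of subdivisions is an idea used for simplicial complexes by Panagiotopoulos and Solecki [PS2].

No result of [CKRY] is assumed. Their intrinsic characterization of the morphisms, and the consistency property they derive from it, are neither needed nor reproved. Section 6 proves the remaining theorems stated in their introduction.

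We use two standard facts [Na, Chapter II]. An inverse limit of nonempty compacta (or continua) is a nonempty compactum (or continuum). A closed subset of an inverse limit is the inverse limit of its projections.

## 2. The lifting lemma

Let $\mathcal F$ be $\mathcal T_{CE}$ ("case CE") or $\mathcal T_C$ ("case C").

### Normal maps

A *subdivision* $s\colon A'\to A$ is a composition of splittings, possibly none. Thus each edge $ab$ is replaced by a path from $a$ to $b$. The map $s$ fixes $a$ and $b$, sends an initial part of the path to $a$, and sends the rest to $b$. The *trisection* $\tau\colon\widehat A\to A$ inserts two vertices in every edge and sends each to the nearer end.

In case C, a *fold* is a map $c\colon T\to A$ that restricts to a cover on a subtree containing the root, and collapses all other edges. This subtree is its *core*. In case CE we require the core to be all of $T$, so a fold is just a cover. Folds belong to $\mathcal F$, since $T$ is obtained from the core by adding leaves one at a time. They have two immediate properties.

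- A composition $cu$ of folds is a fold. Its core consists of the vertices of the core of $u$ that $u$ sends into the core of $c$.
- A fold $c\colon T\to A$ induces a fold $\widehat c\colon\widehat T\to\widehat A$ with $c\tau=\tau\widehat c$. Map each trisected core edge onto its trisected image, and collapse everything else.

A map is *normal* if it has the form $sc$, where $c$ is a fold and $s$ is a subdivision. Normal maps belong to $\mathcal F$, and identities are normal.

### The sequence

Let $F_0$ be a single edge, and let $\Sigma_n=\{0,1\}^{n+1}$. Construct $F_{n+1}$ from $F_n$ as follows.

1. Trisect $F_n$.
2. Form the tree of pairs $(v,w)$, where $v\in\widehat F_n$ and $w$ is a word of length $\operatorname{ht}(v)$ in the alphabet $\Sigma_n$. The children of $(v,w)$ are the pairs $(v',w\lambda)$, where $v'$ is a child of $v$ and $\lambda\in\Sigma_n$.
3. In case C only, attach a new leaf to every vertex. Call the new edges *hairs*.

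Collapsing the hairs and forgetting the words gives a fold $u_n\colon F_{n+1}\to\widehat F_n$. The bonding map is $\alpha_n=\tau u_n\colon F_{n+1}\to F_n$.

**Lemma 1.** *Let $f\colon F_n\to A$ be normal and let $g\colon B\to A$ belong to $\mathcal F$. For all sufficiently large $m$ there is a normal map $h\colon F_m\to B$ with $gh=f\alpha_n^m$.*

*Proof.* Write $f=sc$. Then
$$f\alpha_n=sc\tau u_n=(s\tau)(\widehat c\,u_n)=s_1c_1, \tag{1}$$
where $c_1=\widehat c\,u_n\colon F_{n+1}\to A_1$ is a fold and $s_1=s\tau\colon A_1\to A$ is a subdivision.

So a normal map stays normal when composed with bonding maps. We may therefore increase $n$ freely, and it suffices to find one $m$. By induction on the number of factors of $g$, we may assume that $g$ is a generator. Take $n$ so large that $|\Sigma_n|\ge|B|$. We show that $m=n+1$ works.

The three steps of the construction give three properties of (1).

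- **(a)** In each edge $ab$ of $A$, the subdivision $s_1$ inserts a new vertex over $a$ and a new vertex over $b$.
- **(b)** If $x$ is in the core of $c_1$, each child of $c_1(x)$ is the image of at least $|B|$ children of $x$.
- **(c)** In case C, each vertex of the core of $c_1$ has a child outside that core.

*Suppose $g$ is a splitting.* Say it inserts $z$ in $ab$ and sends $z$ to $a$, where $a$ may be either end. Modify $s_1$ by sending to $z$ those new vertices in $ab$ that it sent to $a$. By (a) there is at least one, and we name the one next to $a$ also $z$. The result is a subdivision $s_2\colon A_1\to B$ with $gs_2=s_1$. Take $h=s_2c_1$.

*Suppose $g$ is a cover or a leaf addition.* Subdivide each edge of $B$ exactly as $s_1$ subdivides its image, leaving the added edge alone if there is one. This gives a subdivision $s_2\colon B_1\to B$ and a generator $g_1\colon B_1\to A_1$ of the same kind as $g$, with $gs_2=s_1g_1$. It suffices to find a fold $c_2\colon F_{n+1}\to B_1$ with $g_1c_2=c_1$, for then $h=s_2c_2$ works.

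If $g_1$ is a cover, define $c_2$ on the core of $c_1$ from the root upward. Suppose $c_2(x)=b$ has been defined, with $g_1(b)=c_1(x)$. For each child $a'$ of $c_1(x)$, map the children of $x$ over $a'$ onto the children of $b$ over $a'$. This is possible by (b), since the latter set is nonempty and has at most $|B|$ elements. Collapse all edges outside the core.

If $g_1$ adds a leaf $z$ at $a$, let $c_2=c_1$ on the core of $c_1$. For each core vertex $x$ over $a$, use (c) to choose a child of $x$ outside the core. Add these children to the core and send them to $z$. Collapse all remaining edges. ∎

**Proposition 2.** *$\mathcal F$ is a projective Fraïssé family, and $(F_n,\alpha_n)$ is a Fraïssé sequence for it.*

*Proof.* First, every tree $A$ has a morphism onto $F_0$. If $A$ is not an edge, take a leaf of maximal height. If it has a sibling, identifying the two is a cover. If not, merging it with its parent is a splitting. Now use induction on $|A|$.

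Apply Lemma 1 to this morphism and the identity of $F_0$. We obtain normal maps $F_n\to A$ for all large $n$. This proves (F1) and joint projection.

Given two morphisms onto $A$, lift one normal map $F_n\to A$ through both, using the same $m$. This proves amalgamation.

Finally, let $f,g$ be as in (F2), and amalgamate them: $ff_0=gg_0$. Lemma 1, applied to $f_0$ and the identity of $F_n$, gives $h_0$ with $f_0h_0=\alpha_n^m$. Take $h=g_0h_0$. ∎

## 3. The realization

Let $X_n$ be the topological tree obtained from $F_n$ by making each edge a unit segment. Write $\rho$ for its path metric and $\operatorname{ht}$ for distance from the root. Place the new vertices of $\widehat F_n$ at the trisection points of the edges of $X_n$. Then $u_n$ extends linearly to a $\frac13$-Lipschitz surjection $\beta_n\colon X_{n+1}\to X_n$.

Put $X=\varprojlim(X_n,\beta_n)$, with the metric
$$\operatorname{dist}(x,y)=\max_k\,2^{-k}\min\{1,\rho(x_k,y_k)\}.$$
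The Lipschitz bound gives
$$\rho(x_n,y_n)\le2\quad\Longrightarrow\quad\operatorname{dist}(x,y)\le2^{1-n}. \tag{2}$$

**Proposition 3.** *The edge relation of $\mathbb F=\varprojlim(F_n,\alpha_n)$ is transitive, and $|\mathbb F|\cong X$.*

*Proof.* Let $N(v)$ be the closed ball of radius $\frac12$ about a vertex $v$. For $v\in F_{n+1}$ we have $\rho(\beta_nv,\alpha_nv)\le\frac13$. Since $\frac13\cdot\frac12+\frac13=\frac12$, it follows that
$$\beta_n(N(v))\subseteq N(\alpha_nv).$$

Thus for $v=(v_n)\in\mathbb F$ the set $\varprojlim N(v_n)\subseteq X$ is nonempty. By (2) it is a single point $\pi(v)$, and $\pi$ is continuous. The map $\pi$ is onto, because for $x\in X$ the nonempty finite sets $\{a\in F_n:x_n\in N(a)\}$ form an inverse sequence.

If $\pi(v)=\pi(v')$, then $\rho(v_n,v'_n)\le1$ for all $n$, so $v,v'$ form an edge. Conversely, if they form an edge, then all coordinates of $\pi(v)$ and $\pi(v')$ are within distance $2$, so $\pi(v)=\pi(v')$ by (2). The edge relation is therefore the kernel of $\pi$, and $\pi$ is a quotient map by compactness. ∎

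This proves part 1 of the Theorem.

For the other parts we restate step 2 of the construction. Without its hairs, $X_{n+1}$ is the quotient of $X_n\times\Sigma_n^{\{0,1,2,\dots\}}$ by the relation
$$(x,w)\sim(x,w')\iff w_j=w'_j\ \text{ for all }j<3\operatorname{ht}(x). \tag{3}$$
Indeed, if $k-1<3\operatorname{ht}(x)\le k$, then the points over $x$ are indexed by the words $w_0\dots w_{k-1}$.

Write $\sigma_w(x)$ for the class of $(x,w)$. Each $\sigma_w\colon X_n\to X_{n+1}$ is a continuous section of $\beta_n$ that triples heights.

## 4. The Mohler–Nikiel dendroid

*Proof of part 2.* Fix a sequence $(d_i)$ as in the introduction. For a finite set $I$ of indices, let $Y_I$ be the quotient of $[0,1]\times\{0,1\}^I$ by
$$(t,\xi)\sim(t,\eta)\iff \xi_i=\eta_i\ \text{ for all }i\in I\text{ with }d_i<t.$$
Then $Y_i=Y_{\{1,\dots,i\}}$, and the bonding maps forget bits. By cofinality, the Mohler–Nikiel dendroid is $\varprojlim Y_{I_n}$ for any increasing sequence of finite sets $I_n$ that exhausts the indices.

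By Cantor's theorem, any two countable dense subsets of $(0,1)$ are matched by an increasing homeomorphism of $[0,1]$. So we may assume that the values of $(d_i)$ are the triadic rationals in $[0,1)$.

Put $I_0=\emptyset$. Form $I_{n+1}$ by adding to $I_n$, for each $0\le j<3^{n+1}$, the first $n+1$ unused indices $i$ with $d_i=j/3^{n+1}$. Every index is eventually used.

We identify $Y_{I_n}$ with the space $X_n$ of case CE by induction, so that $t=3^{-n}\operatorname{ht}(x)$. For $n=0$ both are $[0,1]$. In passing to $Y_{I_{n+1}}$, regard the $n+1$ new bits with $d_i=j/3^{n+1}$ as one letter $w_j\in\Sigma_n$. This letter distinguishes points exactly when $j/3^{n+1}<t$, that is, when $j<3\operatorname{ht}(x)$. This is relation (3). Hence $Y_{I_{n+1}}=X_{n+1}$, and forgetting the new bits is $\beta_n$. Proposition 3 completes the proof. ∎

*Proof of part 4.* By induction, the tree $X_n$ of case CE is a subtree of the tree $X_n$ of case C, with the same root, and the maps $\beta_n$ agree on these subtrees. So $|\mathbb T_{CE}|$ embeds in $|\mathbb T_C|$. Apply part 2 and the universality theorem of [MN]. ∎

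## 5. The dendroid with dense endpoints

We prove part 3, working in case C. Order each $X_n$ away from its root $r_n$. The maps $\beta_n$ preserve order. The coordinatewise order on $X$ is closed, with least element $r=(r_n)$.

**$X$ is a smooth dendroid.** Let $P,Q$ be subcontinua, with projections $P_n,Q_n$. Each $P_n\cap Q_n$ is connected, since $X_n$ is a tree. So $P\cap Q=\varprojlim(P_n\cap Q_n)$ is connected.

For $y\in X$, the set $\{x:x\le y\}=\varprojlim[r_n,y_n]$ is a continuum. It is linearly ordered: two of its points are comparable in every coordinate, and a strict inequality in one coordinate persists in all later ones. As $F_n$ has height at most $4^n$, the function $x\mapsto\sum_n5^{-n}\operatorname{ht}(x_n)$ is continuous. It is strictly increasing, so it embeds this continuum in $\mathbb R$. For $y\ne r$ the continuum is therefore an arc from $r$ to $y$.

Thus $X$ is a dendroid, and $x\in[r,y]$ is the closed relation $x\le y$.

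**$X$ is Kelley.** Let $K$ be a subcontinuum containing $p$, and suppose $\rho(p_n,q_n)\le1$. Put $L_n=K_n\cup[p_n,q_n]$.

Given a continuum $L_m\ni q_m$ in $X_m$, we lift it to $X_{m+1}$. If $q_{m+1}=\sigma_w(q_m)$ for some $w$, let $L_{m+1}=\sigma_w(L_m)$. Otherwise $q_{m+1}$ lies on a hair attached at some $\sigma_w(q_m)$, and we let $L_{m+1}$ be $\sigma_w(L_m)$ together with that hair. In both cases $L_{m+1}$ is a continuum that contains $q_{m+1}$ and maps onto $L_m$.

The continuum $L=\varprojlim L_m$ contains $q$ and projects onto $L_n$. By (2), it is within Hausdorff distance $2^{1-n}$ of $K$. Since $n$ is arbitrary and the $n$th projection is uniformly continuous, $X$ is Kelley.

**Endpoints are dense.** An arc $[a,b]$ lies in $[r,a]\cup[r,b]$, so its points other than $a,b$ are not maximal. Hence maximal points are endpoints.

Given $x$ and $n$, choose a vertex $e_n$ within $\frac12$ of $x_n$. For $m\ge n$, let $e_{m+1}$ be the tip of a hair that $\beta_m$ collapses to $e_m$. This determines a point $e\in X$. All its coordinates after the $n$th are leaves, so it is maximal. By (2), $\operatorname{dist}(x,e)\le2^{1-n}$.

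**Every non-maximal point is a ramification point.** Let $x<y$, and choose $n\ge1$ with $x_n<y_n$. Then $x_m<y_m$ for all $m\ge n$. For these $m$, the point $x_{m+1}$ has the form $\sigma_w(x_m)$. Otherwise $x_{m+1}$ and $y_{m+1}$ would lie on the same hair, giving $x_m=y_m$.

Give the letter $w_j$, where $j=\lceil3\operatorname{ht}(x_m)\rceil$, three different values. By (3), we get three sections $\sigma_m^1,\sigma_m^2,\sigma_m^3$ of $\beta_m$ that all send $x_m$ to $x_{m+1}$. They are pairwise different at every point of height at least $\operatorname{ht}(x_m)+\frac13$.

For $i=1,2,3$, applying $\sigma_n^i,\sigma_{n+1}^i,\dots$ in succession lifts $[x_n,y_n]$ to an arc $J^i\subseteq X$ starting at $x$. Suppose $z$ lies on two of these arcs. Then for every $m\ge n$ two of the sections agree at $z_m$, so
$$3^{m-n}\bigl(\operatorname{ht}(z_n)-\operatorname{ht}(x_n)\bigr)=\operatorname{ht}(z_m)-\operatorname{ht}(x_m)<\tfrac13 .$$
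Hence $z_n=x_n$, and so $z=x$. The three arcs meet pairwise only at $x$.

This completes the proof of the Theorem. ∎

## 6. Complements

For completeness we prove the remaining statements from the introduction of [CKRY]: Theorems 1.1, 1.2 and 1.3(1). None of them was used above.

### The Ważewski dendrite

A *dendrite* is a locally connected continuum containing no simple closed curve. The Ważewski dendrite $D_3$ is the unique dendrite whose ramification points are dense and all have order three (see [Ch]). An epimorphism is *monotone* if its fibres are connected. The following result, which is generalized in [CK], also follows from our lifting argument.

**Proposition 4.** *Unrooted finite trees with at least two vertices and all degrees at most $3$, with monotone epimorphisms, form a projective Fraïssé family. The realization of its limit is $D_3$.*

*Proof.* The morphisms are generated by isomorphisms, splittings, and leaf additions at vertices of degree at most $2$. Indeed, at most three edges leave any fibre, whereas $k+2$ edges leave a subtree consisting of $k$ vertices of degree $3$. So a fibre with $k\ge2$ vertices contains a vertex of degree at most $2$. Merge it with a neighbour in the fibre, and use induction.

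Now let a *fold* be a map that is an isomorphism on a subtree, its core, and collapses all other edges. Start with an edge $F_0$. Obtain $F_{n+1}$ from $\widehat F_n$ by attaching leaves so that every vertex of $\widehat F_n$ gets degree $3$, and let $u_n$ collapse the new edges.

In the proof of Lemma 1, formula (1) and the splitting case are unchanged, and isomorphisms are trivial. For a leaf addition at $a$, the core vertex over $a$ has degree at most $2$ in the core and degree $3$ in $F_{n+1}$. It therefore has a neighbour outside the core, which replaces (c). So Lemma 1 holds. Every tree maps monotonically onto an edge, so Propositions 2 and 3 follow as before.

It remains to identify $X$. Each $\beta_n$ now only collapses terminal edges. The preimage in $X$ of a subcontinuum of $X_n$ is thus an inverse limit of continua, so $X$ is locally connected. As in Section 5, intersections of subcontinua are connected. Hence $X$ is a dendrite.

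The inclusions $X_n\subseteq X_{n+1}$ embed each $X_n$ in $X$. Every vertex of every $F_n$ becomes a ramification point, and these points are dense by (2).

Suppose four arcs $[p,a^1],\dots,[p,a^4]$ meet pairwise only at $p$. For $i\ne j$, the continuum $\varprojlim[a_n^i,a_n^j]$ contains $a^i$ and $a^j$, and hence contains $p$. For large $n$, the four points $a_n^i$ therefore lie in different components of $X_n\setminus\{p_n\}$. This is impossible, so $X\cong D_3$. ∎

### Fibre products

The last two statements use the fibre product, as in [CKRY].

**Proposition 5.** *Finite connected graphs with confluent epimorphisms form a projective Fraïssé family. Moreover, if $f\colon B\to A$ and $g\colon C\to A$ are confluent epimorphisms of rooted trees and $f$ is light, then they are amalgamated by a rooted tree $D$, with $D\to B$ confluent and $D\to C$ light confluent.*

*Proof.* Let $f\colon B\to A$ and $g\colon C\to A$ be confluent epimorphisms of connected graphs. Put $D=\{(b,c):f(b)=g(c)\}$, joining two pairs when they are adjacent or equal in each coordinate.

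The projection to $B$ satisfies $(*)$. To see this, take $(b,c)\in D$ and a neighbour $b'$ of $b$. If $f(b')=f(b)$, step to $(b',c)$. Otherwise $(*)$ for $g$ gives a path $c=c_0,\dots,c_k,c'$ with $g(c_i)=f(b)$ and $g(c')=f(b')$. Use the path $(b,c_0),\dots,(b,c_k),(b',c')$.

By symmetry, each component of $D$ maps confluently onto both $B$ and $C$. This is amalgamation. Taking $A$ to be a point gives joint projection.

In the rooted case $f$ is a cover, so $D\to C$ is light, and the only vertex over the root of $C$ is the pair of roots. Write $v^-$ for the parent of $v$. If $c$ is not the root, then $(b,c)$ has exactly one neighbour over $c^-$. It is $(b,c^-)$ if $g(c^-)=g(c)$, and $(b^-,c^-)$ otherwise. So $D$ is a rooted tree with these neighbours as parents, and both projections preserve order. ∎

## References

[BK] D. Bartošová and A. Kwiatkowska, *Lelek fan from a projective Fraïssé limit*, Fund. Math. 231 (2015), 57–79.

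[Ch] J. J. Charatonik, *Monotone mappings of universal dendrites*, Topology Appl. 38 (1991), 163–187.

[CKRY] W. J. Charatonik, A. Kwiatkowska, R. P. Roe and S. Yang, *Projective Fraïssé limits of trees with confluent epimorphisms*, arXiv:2312.16915.

[CR] W. J. Charatonik and R. P. Roe, *Projective Fraïssé limits of trees*, arXiv:2212.05167.

[CK] A. Codenotti and A. Kwiatkowska, *Projective Fraïssé limits and generalized Ważewski dendrites*, Fund. Math. 265 (2024), 35–73.

[IS] T. Irwin and S. Solecki, *Projective Fraïssé limits and the pseudo-arc*, Trans. Amer. Math. Soc. 358 (2006), 3077–3096.

[MN] L. Mohler and J. Nikiel, *A universal smooth dendroid answering a question of J. Krasinkiewicz*, Houston J. Math. 14 (1988), 535–541.

[Na] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[PS1] A. Panagiotopoulos and S. Solecki, *A combinatorial model for the Menger curve*, J. Topol. Anal. 14 (2022), 203–229.

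[PS2] A. Panagiotopoulos and S. Solecki, *The generic combinatorial simplex*, arXiv:2001.00908.

The Kelley argument in Section 5 is the usual one for confluent inverse limits; compare W. T. Ingram, *Inverse limits and a property of J. L. Kelley, II*, Bol. Soc. Mat. Mexicana 9 (2003), 135–150, Theorem 3.1.
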